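\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref,cleveref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the junta threshold theorem on the slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Filmus proved that $k = 2d$ is the threshold at which Boolean degree~$d$ functions on the slice $\binom{[n]}{k}$ become juntas, and determined the threshold for functions with values in any finite set, on both finite and infinite slices. We give a short proof of these results which relies only on the sunflower lemma and Ramsey's theorem.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Nisan and Szegedy~\cite{NS94} proved that if $f\colon \{0,1\}^n \to \{0,1\}$ agrees with a real polynomial of degree at most~$d$, then $f$ is determined by at most $d2^{d-1}$ of its coordinates. The bound was later lowered to $O(2^d)$~\cite{CHS20}. A function determined by at most $m$ coordinates is called an \emph{$m$-junta}.

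The same question can be asked on the \emph{slice} $\binom{[n]}{k}$, the set of points of $\{0,1\}^n$ with exactly $k$ ones, where by complementation we may take $n \geq 2k$. Filmus and Ihringer obtained the junta conclusion for $d = 1$ and $k \geq 2$~\cite{FI19a}, and for every $d$ once $k$ is exponentially large in~$d$~\cite{FI19b}. Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS25} gave a more elementary argument for the balanced slice. The exact threshold was found by Filmus~\cite{Fil23}.

\begin{theorem}[Filmus] \label{thm:main}
For each $d \geq 1$ there is a number $m(d)$ such that all Boolean degree~$d$ functions on $\binom{[n]}{k}$ are $m(d)$-juntas whenever $k \geq 2d$ and $n \geq 2k$.

For $1 \leq k < 2d$, no junta bound holds uniformly over $n \geq 2k$.
\end{theorem}

The purpose of this paper is to give a short proof of this theorem, and of the two generalizations in~\cite{Fil23}.

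\paragraph{$A$-valued functions} Throughout, $A$ is a finite set of reals with $|A| \geq 2$. Write $W(A,s)$ for the least $W \geq 0$ such that no non-constant polynomial of degree at most $s$ maps $\{0,\ldots,W\}$ into~$A$; for $A = \{0,1\}$ this quantity goes back to von zur Gathen and Roche~\cite{GR97}. Put
\[
 k(A,d) = d + \max_{1 \leq s \leq d} \left\lfloor \frac{d}{s} \right\rfloor \bigl(W(A,s) - s\bigr).
\]

\begin{theorem}[Filmus] \label{thm:main-A}
For each $A$ and $d \geq 1$ there is a number $m(A,d)$ such that all $A$-valued degree~$d$ functions on $\binom{[n]}{k}$ are $m(A,d)$-juntas whenever $k \geq k(A,d)$ and $n \geq 2k$.

For $1 \leq k < k(A,d)$, no junta bound holds uniformly over $n \geq 2k$.

For an arithmetic progression $A$, the threshold $k(A,d)$ equals $|A|d$.
\end{theorem}

\paragraph{The infinite slice} The threshold does not change if $[n]$ is replaced by $\mathbb{N}$.

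\begin{theorem}[Filmus] \label{thm:main-A-infinite}
For $k \geq k(A,d)$, all $A$-valued degree~$d$ functions on $\binom{\mathbb{N}}{k}$ are $m(A,d)$-juntas. For $1 \leq k < k(A,d)$, one of them is not determined by any finite set of coordinates.
\end{theorem}

\paragraph{The proof} A function on the slice is represented by many different polynomials. The proof in~\cite{Fil23} constructs a sparse one on all $n$ coordinates. It quantizes the coefficients, shows by a bipartite Ramsey theorem that they are bunched, rewrites the polynomial level by level, and bounds the number of monomials by a double induction involving random deletion and Ramsey's theorem. Large $k$ is delegated to~\cite{FI19b}, and the infinite slice gets a separate argument.

We avoid these steps by applying Ramsey's theorem at the outset, to the \emph{values} of $f$. If $f$ is not a junta, this gives a bounded array of coordinates on which $f$ is non-trivial and does not change when the rows of the input are shifted. The last rows of the array can then be used to pad small sets to size~$k$. This extends $f$ to sets of size \emph{at most} $k$, where the polynomial representation is unique. Two minimal choices among its monomials produce a univariate polynomial witnessing $k < k(A,d)$. A short counting argument reduces all larger $k$ to $k = k(A,d)$, and the proof applies unchanged to the infinite slice.

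\paragraph{Earlier work} The closest work is~\cite{Fil23} itself, which contains the only earlier proof of \Cref{thm:main-A} that we know of. From it we take the examples below the threshold, \Cref{lem:parameter}, and the closing move of evaluating $f$ on a minimal set $T$ together with $w$ blocks and some filler points, so as to get a polynomial in~$w$. The matching argument of \Cref{lem:matching} appears in~\cite{FI19b}, where it is credited to Wimmer~\cite{Wim14}; fixing one coordinate at a time is also used in~\cite{FI19b}, in a different way. \Cref{lem:difference} is a standard fact about finite differences. Our array is a finite indiscernible sequence in the sense of Ehrenfeucht and Mostowski~\cite{EM56}, and a homogeneous reference set supplied by Ramsey theory also drives Ihringer's work on the Grassmann scheme~\cite{Ihr23,Fil26}.

A note of Filmus and Vinciguerra~\cite{FV} shows that for arithmetic progressions $A$, the junta threshold is also the threshold for being the restriction of an $A$-valued degree~$d$ function on the cube. We know this note only from its announcement, and so cannot compare methods.

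\paragraph{Structure of the paper} \Cref{sec:prel} fixes notation and records the tools, \Cref{sec:main} contains the proof, and \Cref{sec:remarks} comments on its scope.

\section{Preliminaries} \label{sec:prel}

\paragraph{Slice} Let $X$ be a finite or countable set. We identify points of the slice $\binom{X}{k}$ with $k$-subsets of~$X$. For $i,j \in X$, the set $S^{(i\;j)}$ is the image of $S$ under the transposition of $i$ and $j$, and $f^{(i\;j)}(S) = f(S^{(i\;j)})$.

\paragraph{Degree} For a finite $U \subseteq X$, the monomial $x_U$ equals $1$ on sets containing $U$, and $0$ on all other sets. A function on $\binom{X}{k}$ has \emph{degree~$d$} if it can be written as $\sum_{|U| \leq d} \alpha(U) x_U$ with real $\alpha(U)$; on each input only finitely many summands are non-zero. Thus ``degree~$d$'' always means ``degree at most~$d$''. Such functions form a vector space closed under $f \mapsto f^{(i\;j)}$, and fixing a coordinate to~$1$ does not increase the degree.

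\begin{lemma} \label{lem:difference}
Let $g$ be a degree~$d$ function on $\binom{X}{k}$, let $S \in \binom{X}{k}$, and let $u_1,\ldots,u_e \in S$ and $v_1,\ldots,v_e \in X \setminus S$ be distinct, where $e > d$. For $I \subseteq [e]$, let $S^I$ result from $S$ by replacing $u_i$ with $v_i$ for all $i \in I$. Then
\[
 \sum_{I \subseteq [e]} (-1)^{|I|} g(S^I) = 0.
\]
\end{lemma}
\begin{proof}
By linearity, we may take $g = x_U$ with $|U| \leq d$. Then $U$ misses some pair $\{u_i,v_i\}$, and for each $I \not\ni i$ the summands indexed by $I$ and $I \cup \{i\}$ cancel.
\end{proof}

\paragraph{Junta} We call $f$ a \emph{$J$-junta} if $f(S)$ is determined by $S \cap J$, and an \emph{$m$-junta} if this holds for some $J$ with $|J| \leq m$. A pair $\{i,j\} \subseteq X$ is \emph{active} for $f$ if $f \neq f^{(i\;j)}$.

\begin{lemma} \label{lem:matching}
A function on $\binom{X}{k}$ which is not a $2M$-junta has $M$ disjoint active pairs.
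\end{lemma}
\begin{proof}
Otherwise, the union $J$ of a maximal family of disjoint active pairs has size less than $2M$, and no pair outside $J$ is active. Two $k$-sets having the same intersection with $J$ are connected by transpositions of points outside $J$, so the function is a $J$-junta.
\end{proof}

\paragraph{Sunflowers and Ramsey's theorem} These are the only results that we use without proof.

\begin{theorem}[Erd\H{o}s--Rado~\cite{ER60}] \label{thm:sunflower}
Every family of more than $q!\,(N-1)^q$ sets of size $q$ contains a \emph{sunflower} with $N$ members: distinct sets $Y_1,\ldots,Y_N$ whose pairwise intersections all equal the same set~$K$.
\end{theorem}

\begin{theorem}[Ramsey~\cite{Ram30}] \label{thm:ramsey}
For all $h,p,N$ there is $N'$ such that whenever the $h$-subsets of an $N'$-set are colored with $p$ colors, some $N$-subset has all of its $h$-subsets colored alike.
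\end{theorem}

\section{Main theorems} \label{sec:main}

We treat finite and infinite slices together.

\begin{theorem} \label{thm:main-body}
Fix $A$ and $d \geq 1$. There is a number $m(A,d)$ such that if $k \geq k(A,d)$ and $2k \leq |X| \leq \infty$, then all $A$-valued degree~$d$ functions on $\binom{X}{k}$ are $m(A,d)$-juntas.

If $1 \leq k < k(A,d)$, then for each $m$ some $A$-valued degree~$d$ function on a slice $\binom{X}{k}$ with $2k \leq |X| < \infty$ fails to be an $m$-junta, and some such function on $\binom{\mathbb{N}}{k}$ is not a $J$-junta for any finite~$J$.
\end{theorem}

The threshold enters through the following calculation, which is carried out in \Cref{sec:parameter}.

\begin{lemma} \label{lem:parameter}
For all $s,d \geq 1$ we have $s < W(A,s) \leq |A|s$ and
\begin{equation} \label{eq:threshold}
 k(A,d) = \max \{\, t + r W(A,s) : t \geq 0,\ r,s \geq 1,\ t + rs \leq d \,\},
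\end{equation}
where $t,r,s$ are integers. Moreover, $d < k(A,d) \leq |A|d$, with $k(A,d) = |A|d$ for arithmetic progressions.
\end{lemma}

\Cref{thm:main-body} and \Cref{lem:parameter} give \Cref{thm:main-A,thm:main-A-infinite}, and \Cref{thm:main} is the case $A = \{0,1\}$. We begin with the examples from~\cite{Fil23}, which show what the parameters $t,r,s$ mean.

\begin{proof}[Proof of the second part of \Cref{thm:main-body}]
Choose $t \geq 0$ and $r,s \geq 1$ with $t + rs \leq \min(d,k)$ and $k < t + rW(A,s)$. For $k \geq d$ a maximizer in~\eqref{eq:threshold} will do, and for $k < d$ we take $(t,r,s) = (0,k,1)$. Let $Q$ be a non-constant polynomial of degree at most $s$ which maps $\{0,\ldots,W(A,s)-1\}$ into~$A$.

Let $L = m + k$ or $L = \infty$. Let $X$ be the disjoint union of a $t$-set $T$, of $L$ blocks $R_1,R_2,\ldots$ of size $r$, and of $L$ spare points, so that $|X| \geq 2k$. Define
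\[
 f = Q(0) + x_T \Bigl( Q\bigl(\textstyle\sum_i x_{R_i}\bigr) - Q(0) \Bigr).
\]
Expanding $Q$ shows that $f$ has degree $t + rs \leq d$. When $x_T = 1$, the argument of $Q$ is at most $(k-t)/r < W(A,s)$, so $f$ is $A$-valued.

Let $J$ have size at most $m$, or be any finite set if $L = \infty$. At least $k$ blocks and $k$ spare points avoid~$J$. For $w = 0,\ldots,s$, form a $k$-set from $T$, from $w$ of these blocks, and from $k - t - rw$ of these points. The resulting sets have the same intersection with $J$, and $f$ takes on them the values $Q(0),\ldots,Q(s)$, which are not all equal. Hence $f$ is not a $J$-junta.
\end{proof}

We now turn to the first part, which is proved in \Cref{sec:restriction,sec:homogenization,sec:padding,sec:extraction}.

\subsection{Restriction} \label{sec:restriction}

We can lower $k$ without losing any active pairs.

\begin{lemma} \label{lem:restriction}
Let $f$ be a degree~$d$ function on $\binom{X}{k}$ with $M$ disjoint active pairs, where $k > d$ and $|X| > (d+2)M$. For some $v \in X$ outside these pairs, all of them remain active for the function $S \mapsto f(S \cup \{v\})$ on $\binom{X \setminus \{v\}}{k-1}$.
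\end{lemma}
\begin{proof}
Let $\{i,j\}$ be one of the pairs, let $g = f - f^{(i\;j)}$, and fix $S$ with $g(S) \neq 0$. Say that $v$ \emph{kills} the pair if $g$ vanishes on all $k$-sets containing $v$; such a point lies outside $S$. If $d+1$ points $v_1,\ldots,v_{d+1}$ killed the pair, then in \Cref{lem:difference}, applied with any distinct $u_1,\ldots,u_{d+1} \in S$, all summands other than $g(S)$ would vanish, which is impossible. So each pair is killed by at most $d$ points. Since $|X| > (d+2)M$, some $v$ belongs to none of the pairs and kills none of them.
\end{proof}

\subsection{Homogenization} \label{sec:homogenization}

An \emph{array} consists of disjoint sets $K,B_1,\ldots,B_N \subseteq X$, where the \emph{rows} $B_i$ have a common size $b \geq 1$ and each row is identified with $[b]$. Let $S \subseteq K \cup B_1 \cup \cdots \cup B_N$. The \emph{traces} of $S$ are the non-empty sets among $S \cap B_1,\ldots,S \cap B_N$, viewed as subsets of $[b]$. The \emph{pattern} of $S$ consists of $S \cap K$ and the list of traces, in order. In other words, the pattern remembers everything about $S$ except for which rows it occupies.

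\begin{lemma} \label{lem:homogenization}
For every $A$ and $k \geq 1$ there is a number $M(A,k)$ such that each $f\colon \binom{X}{k} \to A$ with $M(A,k)$ disjoint active pairs has an array $K,B_1,\ldots,B_{4k}$ with the following properties:
\begin{enumerate}[(a)]
\item On $k$-subsets $S$ of the array, $f(S)$ depends only on the pattern of $S$.
\item There are $k$-sets $S,S' \subseteq K \cup B_1$, both containing $K$, such that $f(S) \neq f(S')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each of the pairs $\{i,j\}$, choose a $(k+1)$-set $Y \supseteq \{i,j\}$ with $f(Y \setminus \{i\}) \neq f(Y \setminus \{j\})$. The pairs are disjoint, so no set is chosen more than $k$ times; keep one pair for each set. By \Cref{thm:sunflower}, taking $M(A,k)$ large gives us a sunflower with as many members $Y$ as we wish. Its common intersection $K$ has at most $k$ points, and so meets at most $k$ of the pairs. Discard the corresponding members, and use the remaining sets $Y \setminus K$, enumerated arbitrarily, as the rows of an array. Property~(b) then holds with any row in the role of~$B_1$.

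Fix the pattern of some $k$-set, and let $h$ be its number of traces. Any $h$ rows carry exactly one set with this pattern; color them by the value of $f$ on that set. By \Cref{thm:ramsey}, we can pass to a large subset of the rows on which this color is constant. The number of patterns is bounded in terms of $k$, since $|K|,b,h \leq k+1$. So if $M(A,k)$ is large enough, we can do this for each pattern in turn and still retain $4k$ rows.
\end{proof}

\subsection{Padding} \label{sec:padding}

We spend the last $k$ rows on extending $f$ to sets of size less than $k$.

\begin{lemma} \label{lem:padding}
Let $f$ be an $A$-valued degree~$d$ function on $\binom{X}{k}$ with an array as in \Cref{lem:homogenization}, and let $G = K \cup B_1 \cup \cdots \cup B_{3k}$. There are real numbers $c(S)$, for $S \subseteq G$, such that:
\begin{enumerate}[(a)]
\item $c(S)$ depends only on the pattern of $S$.
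\item $c(S) = 0$ if $|S| > d$.
\item $c(S) \neq 0$ for some $S \not\subseteq K$.
\item $\sum_{U \subseteq S} c(U) \in A$ if $|S| \leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ consist of the first points of the $k$ rows $B_{3k+1},\ldots,B_{4k}$. For $S \subseteq G$ with $|S| \leq k$, define
\[
 F(S) = f(S \cup P'), \qquad \text{where } P' \subseteq P \text{ and } |P'| = k - |S|.
\]
The pattern of $S \cup P'$ is that of $S$ followed by $k - |S|$ copies of $\{1\}$. Hence $F(S)$ does not depend on the choice of $P'$, and depends only on the pattern of $S$. Let
\[
 c(S) = \sum_{U \subseteq S} (-1)^{|S \setminus U|} F(U)
\]
for $|S| \leq k$, and let $c(S) = 0$ for $|S| > k$. Property~(a) is inherited from $F$. M\"obius inversion gives $F(S) = \sum_{U \subseteq S} c(U)$ for $|S| \leq k$, which proves~(d). If~(c) failed then $F(S)$ would depend only on $S \cap K$, contrary to \Cref{lem:homogenization}(b).

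For~(b), let $S = \{u_1,\ldots,u_e\}$ with $d < e \leq k$. Choose $P' \subseteq P$ of size $k - e$, and write $P \setminus P' = \{v_1,\ldots,v_e\}$. In the notation of \Cref{lem:difference}, $f((S \cup P')^I) = F(S \setminus \{u_i : i \in I\})$. The alternating sum in that lemma is therefore $c(S)$, and so $c(S) = 0$.
\end{proof}

\subsection{Extraction} \label{sec:extraction}

It remains to find the polynomial $Q$ of the examples inside the coefficients $c(S)$.

\begin{lemma} \label{lem:extraction}
If $k \geq d$ and there are numbers $c(S)$ satisfying (a)--(d) of \Cref{lem:padding}, then $k < k(A,d)$.
\end{lemma}
\begin{proof}
Call $S \subseteq G$ a \emph{term} if $c(S) \neq 0$. By~(c), some term has a trace. Among all traces of all terms, let $R \subseteq [b]$ be one of minimum size $r \geq 1$. For $i \in [k]$, let $R_i$ be the copy of $R$ in the row $B_{k+i}$. Call a subset of $G$ \emph{outer} if it avoids the middle rows $B_{k+1},\ldots,B_{2k}$.

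Take a term which has $R$ as a trace. It has at most $d \leq k$ traces, so without changing its pattern we can move this trace to row $k+1$, the earlier traces into rows $1,\ldots,k$, and the later ones into rows $2k+1,\ldots,3k$. By~(a), the result is again a term. Thus there exist an outer set $T$ and $s \in [k]$ such that
\[
 T \cup R_1 \cup \cdots \cup R_s \text{ is a term.}
\]
Among all such $T$ and $s$, choose $T$ of minimum size $t$, and then the largest $s$ for this~$T$. By~(b), $t + rs \leq d$.

Let $w$ be an integer with $0 \leq w \leq (k-t)/r$, and consider the terms contained in $S_w = T \cup R_1 \cup \cdots \cup R_w$. By the minimality of $r$, such a term contains each $R_i$ or is disjoint from it. It therefore consists of a set $U \subseteq T$ together with some number $j$ of the sets $R_i$, and it has the same pattern as $U \cup R_1 \cup \cdots \cup R_j$. If $j \geq 1$, then our choice of $T$ and $s$ forces $U = T$ and $j \leq s$. Consequently
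\[
 \sum_{U \subseteq S_w} c(U) = \sum_{U \subseteq T} c(U) + \sum_{j=1}^s c(T \cup R_1 \cup \cdots \cup R_j) \binom{w}{j}.
\]
The right-hand side is a polynomial $Q(w)$ of degree exactly $s \geq 1$. Since $|S_w| = t + rw \leq k$, property~(d) shows that $Q(w) \in A$ for all integers $0 \leq w \leq (k-t)/r$. Hence $(k-t)/r < W(A,s)$, and~\eqref{eq:threshold} gives $k < t + rW(A,s) \leq k(A,d)$.
\end{proof}

\begin{proof}[Proof of the first part of \Cref{thm:main-body}]
Let $\kappa = k(A,d)$, which exceeds $d$. Put $M = M(A,\kappa)$ and $m(A,d) = 2(d+2)M$. Suppose that $k \geq \kappa$, that $|X| \geq 2k$, and that some $A$-valued degree~$d$ function on $\binom{X}{k}$ is not an $m(A,d)$-junta. By \Cref{lem:matching}, it has $M$ disjoint active pairs. Also $|X| > m(A,d)$, and so $|X| - k \geq |X|/2 > (d+2)M$.

We can therefore apply \Cref{lem:restriction} $k - \kappa$ times, obtaining an $A$-valued degree~$d$ function on a slice $\binom{X'}{\kappa}$ with $M$ disjoint active pairs. \Cref{lem:homogenization}, \Cref{lem:padding} and \Cref{lem:extraction} now yield $\kappa < k(A,d)$, a contradiction.
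\end{proof}

\subsection{The parameter \texorpdfstring{$k(A,d)$}{k(A,d)}} \label{sec:parameter}

\begin{proof}[Proof of \Cref{lem:parameter}]
Interpolating a non-constant sequence of $s+1$ elements of $A$ shows that $W(A,s) > s$, and hence that $k(A,d) > d$. A non-constant polynomial of degree at most $s$ takes each value at most $s$ times, so $W(A,s) \leq |A|s$.

If $t + rs \leq d$ then
\[
 t + rW(A,s) = (t + rs) + r\bigl(W(A,s) - s\bigr) \leq d + \lfloor d/s \rfloor \bigl(W(A,s) - s\bigr),
\]
with equality for $r = \lfloor d/s \rfloor$ and $t = d - rs$. This proves~\eqref{eq:threshold}. Since $t + rW(A,s) \leq |A|(t + rs)$, it follows that $k(A,d) \leq |A|d$. If $A$ is an arithmetic progression, then a linear polynomial maps $\{0,\ldots,|A|-1\}$ onto $A$. Thus $W(A,1) = |A|$, and $(t,r,s) = (0,d,1)$ attains $|A|d$.
\end{proof}

\section{Final remarks} \label{sec:remarks}

\paragraph{Size of the junta} As in~\cite{Fil23}, the constant $m(A,d)$ comes from hypergraph Ramsey numbers, and is enormous. Although our proof covers large $k$ without appealing to~\cite{FI19b}, it does not recover the bound $O(2^d)$ which is known in that range for Boolean functions.

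\paragraph{Small $n$} The assumption $n \geq 2k$ served only to make $n - k$ large. If the bound may depend on $k$, as in~\cite[Theorem~3.1]{Fil23}, then it can be dropped, since for $n < 2k$ every function is a $2k$-junta.

\paragraph{Grassmann scheme} Filmus and Ihringer~\cite{FI26} recently described the Boolean degree~$d$ functions on $k$-dimensional subspaces of $\mathbb{F}_q^n$ for large $k$, and asked whether $k \geq 2d$ suffices when $n$ is large. We do not know whether homogenization and padding can be adapted to that setting.

\end{document}
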